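\documentclass[11pt, draftcls, letterpaper, onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,mathrsfs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\set}[1]{\mathscr{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\br}{\boldsymbol{\rho}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\title{Lossy Broadcasting of Gaussian Sources with Bandwidth Mismatch and Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The broadcast of a Gaussian source over a Gaussian channel is studied for arbitrary bandwidth expansion and Gaussian side information at the receivers. For codes that meet the cut-set bound at one receiver, the distortions achievable at all better receivers are characterised exactly. The best such codes let the digital codeword choose the subspace used by the analog signal, and they outperform the known hybrid schemes when the bandwidths differ. A necessary and sufficient condition is obtained for the cut-set bound to be achievable at all receivers at once. For two receivers without side information and bandwidth expansion above one, both corner points of the distortion region are found exactly, and the rest of the boundary is found to within a factor of $1.3$ in one distortion.
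\end{abstract}

\section{Introduction}\label{Sec:1}

\IEEEPARstart{C}{onsider} a transmitter that maps $k$ samples of a white Gaussian source to $n\approx\kappa k$ inputs of a Gaussian broadcast channel. Each receiver sees the channel input at its own signal-to-noise ratio (SNR), may also hold a noisy copy of the source, and wants an estimate with small mean squared error. A receiver that is served alone attains the cut-set bound. The problem is to serve several receivers with one transmission.

Timo, Grant and Kramer~\cite{TGK} studied lossy broadcasting on the downlink of the two-way relay network, where each receiver holds the source wanted by the other. They showed that the cut-set bound is then achievable for Gaussian sources at every $\kappa$, and they pointed to Wyner--Ziv coding over broadcast channels~\cite{NTG} as the general problem. We treat the basic Gaussian case of that problem, in which all receivers want the same source.

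This case has long been open even without side information. If $\kappa=1$, then uncoded transmission is optimal at every SNR~\cite{Goblick}. For $\kappa\neq1$, hybrid digital-analog schemes were given by Shamai, Verd\'u and Zamir~\cite{SVZ}, Mittal and Phamdo~\cite{MP}, Reznic, Feder and Zamir~\cite{RFZ}, and Prabhakaran, Puri and Ramchandran~\cite{PPR}. The central question of~\cite{RFZ} is how fast a code that is optimal at one SNR can improve at higher SNRs. The outer bound of that paper shows that, for $\kappa>1$, the distortion decays no faster than $1/\mathrm{SNR}$. It meets the known schemes only asymptotically. Tian, Diggavi and Shamai~\cite{TDS} extended the bound to many receivers and approximated the region to within constant factors in all distortions. For $\kappa<1$ these outer bounds reduce to the cut-set bound~\cite{YLL}. With side information, sufficient conditions for meeting the cut-set bound at two receivers were found in~\cite{NTG} and by Gao and Tuncel~\cite{GT}.

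In this paper, we answer the question of~\cite{RFZ} exactly, for every $\kappa$ and with side information. We show that any optimal code behaves as a piecewise linear map, and we determine which linear pieces can occur. This gives a complete criterion for the achievability of the cut-set bound. A second converse, based on a two-parameter form of Costa's inequality~\cite{Costa}, settles the opposite corner of the region for $\kappa>1$ and nearly settles the boundary between the corners. We do not find that boundary exactly, and for $\kappa<1$ we find only one corner.

\textit{Notation:} Random vectors are bold, logarithms are natural, and $\KL$ denotes relative entropy. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the Frobenius norm. For sequences indexed by $k$, the relation $\mbf{A}\simeq\mbf{B}$ means $\E|\mbf{A}-\mbf{B}|^2=o(k)$. Random matrices are called \emph{bounded} if their operator norms are at most a constant that does not depend on $k$.

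\textit{Paper Outline:} Section~\ref{Sec:2} defines the problem and collects the tools that we cite. Section~\ref{Sec:3} states the results. The coding theorems are proved in Section~\ref{Sec:4} and the converses in Section~\ref{Sec:5}. Section~\ref{Sec:6} lists what remains open.

\section{Formal Problem Statement \& Definitions}\label{Sec:2}

\subsection{Joint Source-Channel Coding}

Let $\mbf{X}\sim\mathcal{N}(0,I_k)$. A code is a measurable map $f:\R^k\to\R^n$, and the channel input is $\mbf{W}=f(\mbf{X})$. A \emph{receiver} is a pair $(\gamma,\sigma)$ with $\gamma>0$ and $\sigma\geq0$. It observes
\begin{equation}
\mbf{O}=(\mbf{Y},\mbf{U})\triangleq\big(\sqrt{\sigma}\,\mbf{X},\ \sqrt{\gamma}\,\mbf{W}\big)+\mbf{Z}\ ,
\end{equation}
where $\mbf{Z}\sim\mathcal{N}(0,I_{k+n})$ is independent of $\mbf{X}$. Thus $\gamma$ is the channel SNR and $\sigma$ is the SNR of the side information. The distortion of the code at this receiver is
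\begin{equation}
D(\gamma,\sigma)\triangleq\frac1k\,\E\big|\mbf{X}-\E[\mbf{X}|\mbf{O}]\big|^2\ .
\end{equation}
We call $(\gamma',\sigma')$ \emph{better} than $(\gamma,\sigma)$ if $\gamma'\geq\gamma$ and $\sigma'\geq\sigma$. A better receiver can imitate a worse one by adding noise.

\begin{definition}[Achievability]
A \emph{code sequence} with bandwidth expansion $\kappa>0$ is a sequence of codes with $k\to\infty$, $n/k\to\kappa$ and $\limsup\E|\mbf{W}|^2/n\leq1$. A tuple $(d_1,\ldots,d_m)$ is \emph{achievable} for the receivers $(\gamma_i,\sigma_i)$ if some code sequence has $\limsup D(\gamma_i,\sigma_i)\leq d_i$ for every $i$.
\end{definition}

By a diagonal argument, achievability is preserved under limits in $(\kappa,d_1,\ldots,d_m)$.

\subsection{The Cut-Set Bound}

Put $\mbf{S}\triangleq(\mbf{X},\mbf{W})$. Let $K\triangleq\Cov(\mbf{S}|\mbf{O})$, with blocks $K_X$, $K_{XW}$, $K_{WX}$ and $K_W$. Define
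\begin{equation}
F(\gamma,\sigma)\triangleq\frac1kI(\mbf{X};\mbf{O})\ ,\qquad
M(\gamma,\sigma)\triangleq\frac1k\E\tr K_W\ ,\qquad
\Lambda(\gamma,\sigma)\triangleq(1+\sigma)(1+\gamma)^\kappa\ .
\end{equation}
We use the same definitions when $\gamma=0$. Gaussian entropy maximisation and linear estimation give, for $s\geq0$,
\begin{subequations}\label{Eqn:Basic}
\begin{align}
De^{2F}&\geq1\ ,& \limsup e^{2F}&\leq\Lambda\ ,\label{Eqn:Basic-a}\\
e^{2F(\gamma,\sigma+s)}&\leq e^{2F}(1+sD)\ ,& D(\gamma,\sigma+s)&\leq D/(1+sD)\ ,\label{Eqn:Basic-b}
\end{align}
\end{subequations}
where omitted arguments are $(\gamma,\sigma)$. The cut-set bound follows from~\eqref{Eqn:Basic-a}.

\begin{proposition}[Cut-Set Bound]
Every achievable tuple satisfies $d_i\geq1/\Lambda(\gamma_i,\sigma_i)$ for all $i$.
\end{proposition}

A code sequence is \emph{optimal for} $(\gamma,\sigma)$ if $D(\gamma,\sigma)\to1/\Lambda(\gamma,\sigma)$.

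\subsection{Basic Tools}

\begin{lemma}[\cite{GSV,PP}]\label{Lem:Derivatives}
Let $\mbf{S}$ have finite second moments, and let $\Gamma=\Gamma_0+\tau\Delta$ be diagonal and positive definite. Put $\mbf{O}=\Gamma^{1/2}\mbf{S}+\mbf{Z}$ with $\mbf{Z}$ standard normal and independent of $\mbf{S}$, and put $K=\Cov(\mbf{S}|\mbf{O})$. Then
\begin{equation}
\frac{d}{d\tau}I(\mbf{S};\mbf{O})=\frac12\E\tr(\Delta K)\ ,\qquad
\frac{d^2}{d\tau^2}I(\mbf{S};\mbf{O})=-\frac12\E\tr(\Delta K\Delta K)\ .
\end{equation}
\end{lemma}

In our setting this gives $2\partial_\sigma F=D$, $2\partial_\gamma F=M$ and
\begin{equation}\label{Eqn:Second}
-\partial_\sigma D=\tfrac1k\E\|K_X\|^2\ ,\qquad
-\partial_\sigma M=\tfrac1k\E\|K_{XW}\|^2\ ,\qquad
-\partial_\gamma M=\tfrac1k\E\|K_W\|^2\ .
\end{equation}
Since $D\leq1$ and $M\leq\kappa+o(1)$, the functions $F$ are uniformly Lipschitz along a code sequence.

\begin{lemma}[Talagrand~\cite{Talagrand}]\label{Lem:Talagrand}
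A random vector $\mbf{A}\in\R^k$ can be coupled to $\bz\sim\mathcal{N}(0,I_k)$ so that $\E|\mbf{A}-\bz|^2\leq2\,\KL\big(P_{\mbf{A}}\,\|\,\mathcal{N}(0,I_k)\big)$.
\end{lemma}

\section{Main Results}\label{Sec:3}

\subsection{Main Results for Codes that Meet the Cut-Set Bound}

Our first theorem describes all optimal codes by means of one probability measure on the real line.

\begin{definition}[Admissible Gain Distribution]\label{Def:Admissible}
Fix a receiver $(\gamma,\sigma)$ and put $a\triangleq\Lambda(\gamma,\sigma)-\sigma$. A probability measure $\mu$ on $[0,a/\gamma)$ is \emph{admissible} if
\begin{equation}\label{Eqn:Admissible}
\mu\{t>0\}\leq\kappa\ ,\qquad
\int\frac{d\mu(t)}{a-\gamma t}\leq1\ ,\qquad
\int\frac{t\,d\mu(t)}{a-\gamma t}\leq\kappa\ .
\end{equation}
Its \emph{profile} is the function
\begin{equation}
D_\mu(\gamma',\sigma')\triangleq\int\frac{d\mu(t)}{a+\sigma'+(\gamma'-\gamma)t}\ .
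\end{equation}
\end{definition}

\begin{theorem}\label{Thm:Profile}
Fix $\kappa>0$ and a receiver $(\gamma,\sigma)$.
\begin{enumerate}
\item[(i)] If a code sequence is optimal for $(\gamma,\sigma)$, then there are a subsequence and an admissible $\mu$ such that $D(\gamma',\sigma')\to D_\mu(\gamma',\sigma')$ for all $\gamma'\geq\gamma$ and $\sigma'>\sigma$.
\item[(ii)] If $\mu$ is admissible, then the distortions $D_\mu(\gamma_i,\sigma_i)$ are jointly achievable for any finite set of receivers that are better than $(\gamma,\sigma)$. This set may include $(\gamma,\sigma)$, where $D_\mu=1/\Lambda$.
\end{enumerate}
\end{theorem}

The conditions~\eqref{Eqn:Admissible} have a geometric meaning. Cover the source space with ellipsoidal cells, and map each cell affinely into the channel space. Then $\mu$ is the distribution of the squared singular values of the affine map, and $1/(a-\gamma t)$ is the variance of the cell in a direction of gain $t$. The three conditions say that the map has rank at most $n$, that the cell fits in the source sphere, and that its image meets the power constraint. Part~(i) says that no optimal code does better, however it is built.

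One admissible measure is best for all better receivers at once.

\begin{theorem}\label{Thm:Corner}
Suppose that receivers $2,\ldots,m$ are better than receiver $1$. Put
\begin{equation}
a=\Lambda(\gamma_1,\sigma_1)-\sigma_1\ ,\quad
\beta=\min\{1,\kappa\}\ ,\quad
p=\frac1\beta\min\Big\{\kappa,\frac{a-1}{\gamma_1}\Big\}\ ,\quad
t^*=\frac{ap}{1+\gamma_1p}\ .
\end{equation}
Then $\big(1/\Lambda(\gamma_1,\sigma_1),d_2,\ldots,d_m\big)$ is achievable if and only if
\begin{equation}
d_i\geq\frac{1-\beta}{a+\sigma_i}+\frac{\beta}{a+\sigma_i+(\gamma_i-\gamma_1)t^*}\ ,\qquad i=2,\ldots,m\ .
\end{equation}
\end{theorem}

Setting $\sigma_i=0$ answers the question of~\cite{RFZ}.

\begin{corollary}[No Side Information]\label{Cor:Corner}
Among code sequences that attain $d_1=(1+\gamma_1)^{-\kappa}$ at SNR $\gamma_1$, the least distortion at SNR $\gamma_2\geq\gamma_1$ is
\begin{equation}
d_2=\begin{cases}
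d_1\,\dfrac{1+\kappa\gamma_1}{1+\kappa\gamma_2}\ ,&\kappa\geq1\ ,\\[3mm]
d_1\Big(1-\kappa+\kappa\,\dfrac{1+p\gamma_1}{1+p\gamma_2}\Big)\quad\text{with }\ p=\dfrac{(1+\gamma_1)^\kappa-1}{\kappa\gamma_1}\ ,&\kappa<1\ .
\end{cases}
\end{equation}
\end{corollary}

For $\kappa>1$, the schemes of~\cite{MP,RFZ} give $d_1(1+\gamma_1)/(1+\gamma_2)$, which is strictly larger when $\gamma_2>\gamma_1$. The ratio of the two values approaches $\kappa$ as $\gamma_1\to0$ and $\gamma_2\to\infty$. For $\kappa<1$, the corollary shows that the distortion of an optimal code levels off at no less than $(1-\kappa)d_1$. To our knowledge, it is the first converse for bandwidth compression that goes beyond the cut-set bound.

\begin{remark}
The earlier hybrid schemes send their analog part on fixed coordinates. An optimal code must have a white channel output, so for $\kappa>1$ those coordinates can carry only their share of the power. In our codes the digital codeword selects a randomly oriented subspace, and for $\kappa>1$ and $\sigma=0$ the analog part takes all of the power. The receiver recovers the codeword by identifying the subspace, as in noncoherent communication~\cite{HM}.
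\end{remark}

The next result does not assume that the receivers are ordered.

\begin{theorem}\label{Thm:Cut-Set}
Put $a_i=\Lambda(\gamma_i,\sigma_i)-\sigma_i$. The cut-set distortions $d_i=1/\Lambda(\gamma_i,\sigma_i)$, $i=1,\ldots,m$, are jointly achievable if and only if there are numbers $A$ and $B$ such that
\begin{equation}\label{Eqn:Line}
a_i=A+B\gamma_i\ \text{ for all } i\ ,\qquad 0\leq B\leq\kappa A\ ,\qquad B=0\ \text{ if }\kappa<1\ .
\end{equation}
\end{theorem}

For two receivers with $\gamma_1<\gamma_2$, the condition is $a_1=a_2$ when $\kappa<1$, and
\begin{equation}
1\leq\frac{a_2}{a_1}\leq\frac{1+\kappa\gamma_2}{1+\kappa\gamma_1}
\end{equation}
when $\kappa\geq1$. The digital scheme of~\cite{NTG} covers the case $B=0$, and hybrid schemes for $\kappa=1$ appear in~\cite{GT}. Our contributions here are the necessity for every $\kappa$ and the sufficiency for $\kappa>1$.

\subsection{Main Results for Bandwidth Expansion}

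We now drop the requirement that one receiver be served optimally. Let $\kappa>1$, and take two receivers with $\gamma_1<\gamma_2$ and no side information. Let $d_2^{\min}(d_1)$ denote the least $d_2$ that is achievable with $d_1$. Every $d_1$ between $(1+\gamma_1)^{-\kappa}$ and $(1+\gamma_1)^{-1}$ can be written as
\begin{equation}\label{Eqn:d1}
d_1=\frac{(1+r\gamma_1)^{\kappa-1}}{(1+\gamma_1)^{\kappa}}
\end{equation}
for a unique $r\in[0,1]$. Define
\begin{equation}
g(p)\triangleq\frac{d_1(1+p\gamma_1)}{(1+p\gamma_2)(1+r\gamma_2)^{\kappa-1}}\ ,\qquad
p_U\triangleq\kappa-(\kappa-1)r\ ,\qquad
p_L\triangleq\frac{1/d_1-1}{\gamma_1}\ .
\end{equation}

\begin{theorem}\label{Thm:Region}
Let $\kappa>1$ and $0<\gamma_1<\gamma_2$.
\begin{enumerate}
\item[(i)] For $d_1$ as in~\eqref{Eqn:d1}, we have $g(p_L)\leq d_2^{\min}(d_1)\leq g(p_U)$.
\item[(ii)] These bounds satisfy $g(p_U)/g(p_L)\leq\min\{1.3,\ 1+1/\gamma_1\}$.
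\item[(iii)] The pair $\big(d_1,(1+\gamma_2)^{-\kappa}\big)$ is achievable if and only if $d_1\geq1/(1+\gamma_1)$.
\end{enumerate}
\end{theorem}

Corollary~\ref{Cor:Corner} and part~(iii) give both corners of the region. Between the corners, the bounds differ by less than $1.14$~dB in $d_2$ at the same $d_1$, uniformly in $\kappa$, $\gamma_1$ and $\gamma_2$. The hybrid scheme of~\cite{RFZ} attains $g(1)$, which exceeds $g(p_U)$ for every $r<1$.

\begin{example}
Let $\kappa=2$, $\gamma_1=1$ and $\gamma_2=10$. At the corner $d_1=1/4$, the bounds of~\cite{RFZ} place the least $d_2$ between $1/31$ and $1/22$. The true value is $1/28$. At the corner $d_2=1/121$, they place the least $d_1$ between $5/11$ and $1/2$. The true value is $1/2$.
\end{example}

\section{Coding Theorems: Auxiliary Results \& Proofs}\label{Sec:4}

\subsection{Codes with Randomly Oriented Cells}

All of our coding theorems come from one construction. As in earlier hybrid schemes~\cite{WNC,MLK}, one codeword both quantises the source and helps to form the channel input. The new feature is that every codeword has its own rotations of the source and channel spaces.

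\begin{lemma}\label{Lem:Cells}
Let $\mu$ be a finitely supported probability measure on $[0,\infty)$ with $\beta\triangleq\mu\{t>0\}<\kappa$. Let $v=v(t)>0$ and $r\geq0$ satisfy
\begin{equation}\label{Eqn:Budgets}
\int v\,d\mu\leq1\ ,\qquad\int tv\,d\mu+(\kappa-\beta)r\leq\kappa\ .
\end{equation}
Suppose that each of the receivers $1,\ldots,m$ is better than some $(\gamma,\sigma)$ with
\begin{equation}\label{Eqn:Decodable}
\int\log\Big(\frac1v+\sigma+\gamma t\Big)d\mu+(\kappa-\beta)\log(1+r\gamma)<\log\Lambda(\gamma,\sigma)\ .
\end{equation}
\begin{enumerate}
\item[(a)] The distortions $d_i=\int(1/v+\sigma_i+\gamma_it)^{-1}d\mu$ are achievable.
\item[(b)] If $\mu$ is a point mass at some $t>0$ and all $\sigma_i=0$, then $d_2$ may be replaced by $d_2(1+r\gamma_2)^{1-\kappa}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Fix a small $\epsilon>0$. The constants below do not depend on $\epsilon$ or $k$, and $k$ is large.

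\textit{The cell:} Split $\R^k$ into blocks of sizes $k_l$, one for each atom $t_l$ of $\mu$, with $k_l/k\to\mu\{t_l\}$. Let $\Sigma$ be the diagonal matrix equal to $v_l=v(t_l)$ on block $l$. Choose $c\in\R^k$ with $|c|^2=k(1-\int v\,d\mu)$, and put
\begin{equation}\label{Eqn:Cell}
\set{B}_\epsilon\triangleq\Big\{x\in\R^k:\ \big|\,|x_l-c_l|-\sqrt{k_lv_l}\,\big|\leq\epsilon\sqrt k\ \text{ for all } l\Big\}\ ,
\end{equation}
where $x_l$ is block $l$ of $x$. Let $J$ be the $n\times k$ matrix that multiplies block $l$ by $\sqrt{t_l}$ and places the blocks with $t_l>0$ in the first channel coordinates. Let $c'\in\R^n$ be supported on the last coordinate, with $|c'|^2/k$ equal to the slack in the second inequality of~\eqref{Eqn:Budgets}. The other $(\kappa-\beta)k+o(k)$ coordinates carry a vector $\mbf{P}$ of power exactly $r$ per coordinate. In part~(a), $\mbf{P}$ is fixed.

\textit{Encoding:} Let $C$ be the constant of Lemma~\ref{Lem:Rotations}(a) in the appendix. Draw
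\begin{equation}\label{Eqn:Size}
\Big\lceil\exp\Big\{k\Big(2C\epsilon-\frac12\int\log v\,d\mu\Big)\Big\}\Big\rceil
\end{equation}
independent pairs $(R_j,R_j')$ of independent, uniformly distributed orthogonal matrices of sizes $k$ and $n$. The encoder finds the first $j$ with $R_j\mbf{X}\in\set{B}_\epsilon$. It puts $\mbf{e}=R_j\mbf{X}-c$ and sends
\begin{equation}
\mbf{W}=(R_j')^{T}(J\mbf{e}+\mbf{P}+c')\ .
\end{equation}
If there is no such $j$, it sends $0$. By Lemma~\ref{Lem:Rotations}(a), this has vanishing probability. Otherwise $|\mbf{W}|^2=n+O(\epsilon k)$.

\textit{Decoding the index:} Each receiver imitates a receiver $(\gamma,\sigma)$ that satisfies~\eqref{Eqn:Decodable}. Let $z_0$ and $Q$ be the mean and covariance that $(R_j\mbf{Y},R_j'\mbf{U})$ would have if $\mbf{e}\sim\mathcal{N}(0,\Sigma)$ and $\mbf{P}$ were independent white Gaussian noise of power $r$. Then $Q\succeq I$ and
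\begin{equation}\label{Eqn:detQ}
\frac1k\log\det Q\to\int\log\big(1+v(\sigma+\gamma t)\big)d\mu+(\kappa-\beta)\log(1+r\gamma)\ .
\end{equation}
The receiver looks for an index $j'$ such that $(R_{j'}\mbf{Y},R_{j'}'\mbf{U})$ lies in
\begin{equation}\label{Eqn:Ellipsoid}
\set{T}\triangleq\big\{z:\ |Q^{-1/2}(z-z_0)|^2\leq k+n+C_0\epsilon k\big\}\ .
\end{equation}
Condition on the source and the codebook. For the true index, the mean of this quadratic form depends only on $|\mbf{P}|$ and the block norms of $\mbf{e}$. It equals $k+n+O(\epsilon k)$, and the variance is $O(k)$. For a suitable $C_0$, the true index therefore passes with probability tending to one.

Deleting a pair $j'\neq j$ from the codebook does not change $\mbf{W}$. Hence the probability that $j'$ is false and passes can be bounded using the outputs of the codebook without $j'$, and those outputs are independent of $(R_{j'},R'_{j'})$. Outside one event of vanishing probability, $|\mbf{Y}|^2/k=1+\sigma+O(\epsilon)$ and $|\mbf{U}|^2/n=1+\gamma+O(\epsilon)$. By Lemma~\ref{Lem:Rotations}(b), each false index then contributes at most $\sqrt{\det Q}\,\Lambda^{-k/2}e^{O(\epsilon k)}$. The union bound vanishes for small $\epsilon$ by~\eqref{Eqn:Decodable}, \eqref{Eqn:Size} and~\eqref{Eqn:detQ}.

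\textit{Estimation:} Knowing $j$, receiver $i$ sees block $l$ of $\mbf{e}$ in Gaussian noise at SNR $\sigma_i+\gamma_it_l$. It uses the linear estimator designed for variance $v_l$. The mean squared error depends only on the norm of the block, and it equals $k_l/(1/v_l+\sigma_i+\gamma_it_l)+O(\epsilon k)$. We project the final estimate onto the ball of radius $2\sqrt k$, so that error events contribute $o(k)$.

\textit{Part (b):} Let $R_0$ be one more shared uniform rotation, and let $\chi$ be an independent chi variable with $k$ degrees of freedom. Send $\mbf{e}^*=\sqrt v\,\chi R_0\mbf{e}/|\mbf{e}|$ in place of $\mbf{e}$. Then $\mbf{e}^*\sim\mathcal{N}(0,vI)$, and $|\mbf{e}^*-R_0\mbf{e}|=O(\epsilon\sqrt k)$ with high probability. Let $\mbf{P}$ be a codeword of a capacity-achieving spherical code for SNR $r\gamma_2$. It carries a Wyner--Ziv description of $\mbf{e}^*$ at a rate close to $\frac{\kappa-1}{2}\log(1+r\gamma_2)$, with the analog observation of receiver $2$ as side information. By the Gaussian Wyner--Ziv theorem~\cite{Wyner}, the distortion of that receiver is multiplied by a factor close to $(1+r\gamma_2)^{1-\kappa}$. The rest of the analysis is unchanged.

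Finally, concatenate many independent draws of the random code. By the law of large numbers, some realisation has nearly the average power and the average distortions. Letting $\epsilon\to0$ completes the proof.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{Thm:Profile}(ii)}

Rounding $t$ down to a finite grid preserves admissibility, and the profile converges as the grid is refined. We may therefore assume that $\mu$ has finite support. Apply Lemma~\ref{Lem:Cells}(a) with $r=0$, with $v=1/(a-\gamma t)$, and with any $\kappa'>\kappa$ in place of $\kappa$. The left side of~\eqref{Eqn:Decodable} equals $\log[(1+\sigma)(1+\gamma)^\kappa]$, so the inequality is strict. The resulting distortions are $D_\mu(\gamma_i,\sigma_i)$. Now let $\kappa'\downarrow\kappa$.

\subsection{Achievability of Theorem~\ref{Thm:Cut-Set}}

Suppose that~\eqref{Eqn:Line} holds. Note that $a_1\geq(1+\gamma_1)^\kappa$. If $B=0$, then $A=a_1\geq1$. If $B>0$, then $\kappa\geq1$ and $A(1+\kappa\gamma_1)\geq a_1\geq1+\kappa\gamma_1$, so again $A\geq1$. Apply Lemma~\ref{Lem:Cells}(a) with $\mu$ the point mass at $B$, with $v=1/A$ and $r=0$, and with $\kappa'\downarrow\kappa$. Every receiver has $1/v+\sigma_i+\gamma_iB=\Lambda(\gamma_i,\sigma_i)$. Hence it satisfies~\eqref{Eqn:Decodable} for $\kappa'$ and attains its cut-set distortion.

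\subsection{Achievability of Theorem~\ref{Thm:Region}}

For $r<1$, put
\begin{equation}
v=\frac{(1+p_U\gamma_1)(1+r\gamma_1)^{\kappa-1}}{(1+\gamma_1)^\kappa}\ ,\qquad t=\frac{p_U}{v}\ .
\end{equation}
Since $p_U+(\kappa-1)r=\kappa$, concavity of the logarithm gives $v\leq1$. For the point mass at $t$, the two sides of~\eqref{Eqn:Decodable} are equal at $(\gamma_1,0)$. Because $r<1$, replacing $\kappa$ by $\kappa'>\kappa$ makes the inequality strict and preserves~\eqref{Eqn:Budgets}. Lemma~\ref{Lem:Cells}(b) gives the pair $(d_1,g(p_U))$ as $\kappa'\downarrow\kappa$. The case $r=1$ follows by taking a limit. It is the pair $\big((1+\gamma_1)^{-1},(1+\gamma_2)^{-\kappa}\big)$, which systematic coding~\cite{SVZ} also attains.

\section{Converses: Auxiliary Results \& Proofs}\label{Sec:5}

\subsection{Proof of Theorem~\ref{Thm:Profile}(i)}

Throughout this subsection the code sequence is optimal for $(\gamma,\sigma)$, and $\Lambda=\Lambda(\gamma,\sigma)$. The inequalities~\eqref{Eqn:Basic} force
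\begin{equation}\label{Eqn:Vertical}
D(\gamma,\sigma+s)\to\frac1{\Lambda+s}\ ,\qquad e^{2F(\gamma,\sigma+s)}\to\Lambda+s\ ,
\end{equation}
uniformly for bounded $s\geq0$.

The proof has four steps. We first show that, given the observation, $\mbf{W}$ is nearly an affine function of $\mbf{X}$. The linear part of this function determines the profile. We then show that this linear part is essentially fixed by the source and does not depend on the noise. That fact yields the two integral conditions in~\eqref{Eqn:Admissible}.

\subsubsection{The encoder is affine on the posterior}

The matrix $K_X$ is invertible because the posterior of $\mbf{X}$ has a density. Define
\begin{equation}
\nu\triangleq\frac1k\E\tr\big(K_W-K_{WX}K_X^{-1}K_{XW}\big)\ .
\end{equation}
This is the least normalised error in approximating $\mbf{W}$ by an affine function of $\mbf{X}$ whose coefficients depend on $\mbf{O}$. It is therefore non-increasing in both SNRs.

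\begin{lemma}\label{Lem:Linear}
For every $\eta>0$, we have $\nu(\gamma,\sigma+\eta)\to0$.
\end{lemma}

\begin{IEEEproof}
In this proof, the argument $(u,s)$ stands for the receiver $(u,\sigma+s)$, and $\lambda\triangleq\Lambda+s$. It suffices to treat subsequences along which $F$ converges locally uniformly to some $\bar F$. The limit is concave in $u$. Let $\ell(s)\in[0,\kappa]$ be twice its left derivative at $u=\gamma$.

By~\eqref{Eqn:Basic-a}, $\partial_se^{2F}=De^{2F}\geq1$. By~\eqref{Eqn:Vertical}, $e^{2\bar F(\gamma,s)}=\lambda$. Hence $e^{2\bar F(\gamma,s)}-e^{2\bar F(\gamma-\delta,s)}$ is non-increasing in $s$. Dividing by $\delta$ and letting $\delta\downarrow0$ shows that
\begin{equation}\label{Eqn:Monotone}
\lambda\,\ell(s)\ \text{ is non-increasing in } s\ .
\end{equation}

Put $R=K_X^{-1/2}K_{XW}K_{WX}K_X^{-1/2}$. It has the same nonzero eigenvalues as $K_{WX}K_X^{-1}K_{XW}\preceq K_W$, so $\|R\|\leq\|K_W\|$. Also $\tr(RK_X)=\|K_{XW}\|^2$. Therefore
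\begin{align}
\nu&=M-\frac\lambda k\E\|K_{XW}\|^2+\frac1k\E\tr\big(R(\lambda K_X-I)\big)\notag\\
&\leq\partial_s(\lambda M)+\sqrt{-\partial_uM}\,\sqrt{\partial_s(\lambda-\lambda^2D)}\ .\label{Eqn:Pointwise}
\end{align}
Here we used the Cauchy--Schwarz inequality and~\eqref{Eqn:Second}, which gives $\frac1k\E\|\lambda K_X-I\|^2=\partial_s(\lambda-\lambda^2D)$.

Fix $0<\delta<\gamma/3$. Multiply~\eqref{Eqn:Pointwise} by $s/\delta$, and integrate over $s\in[0,\eta]$ and $u\in[\gamma-2\delta,\gamma-\delta]$. The monotonicity of $\nu$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{Eqn:Integrated}
\frac{\eta^2}2\,\nu(\gamma,\eta)\leq T_0+\frac1\delta\sqrt{T_1T_2}\ ,
\end{equation}
where
\begin{equation*}
T_0=\frac1\delta\iint s\,\partial_s(\lambda M)\ ,\qquad
T_1=\iint s\,(-\partial_uM)\ ,\qquad
T_2=\iint s\,\partial_s(\lambda-\lambda^2D)\ .
\end{equation*}
We let $k\to\infty$ and then $\delta\downarrow0$. We use the identity $\int_0^\eta s\,h'(s)ds=\int_0^\eta[h(\eta)-h(s)]ds$ for $T_0$ and $T_2$.

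For $j=0,1,2$, let $M_j(s)$ be the average of $M(u,s)$ over $u\in[\gamma-(j+1)\delta,\gamma-j\delta]$. It is twice a difference quotient of $F$. It is therefore bounded, and it tends to $\ell(s)$ in the double limit. By~\eqref{Eqn:Monotone},
\begin{equation*}
T_0=\int_0^\eta\big[(\Lambda+\eta)M_1(\eta)-\lambda M_1(s)\big]ds\ \to\ \int_0^\eta\big[(\Lambda+\eta)\ell(\eta)-\lambda\ell(s)\big]ds\leq0\ .
\end{equation*}
Since $M$ is non-increasing in $u$, we also have $T_1\leq\eta\int_0^\eta[M_2(s)-M_0(s)]ds\to0$.

For $T_2$, note that $D(u,s)\geq D(\gamma,s)=1/\lambda+o(1)$ as $k\to\infty$. The term at $s=\eta$ is thus at most $o(1)$, and
\begin{equation*}
T_2\leq(\Lambda+\eta)^2\iint\big[D(u,s)-D(\gamma,s)\big]+o(1)\ .
\end{equation*}
The integral over $s$ equals $2[F(u,\eta)-F(\gamma,\eta)]+2[F(\gamma,0)-F(u,0)]$, which is at most $2\delta\kappa+o(1)$. Hence $\limsup_kT_2\leq2\kappa(\Lambda+\eta)^2\delta^2$. The right side of~\eqref{Eqn:Integrated} therefore has a non-positive upper limit.
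\end{IEEEproof}

\subsubsection{The profile}

Choose $\sigma_k\downarrow\sigma$ so slowly that $\nu(\gamma,\sigma_k)\to0$. From now on, $\mbf{O}$ is the observation of the receiver $(\gamma,\sigma_k)$. Put $\hat{\mbf{S}}=(\hat{\mbf{X}},\hat{\mbf{W}})=\E[\mbf{S}|\mbf{O}]$ and $J=K_{WX}K_X^{-1}$. Then
\begin{equation}\label{Eqn:Affine}
\mbf{W}=\hat{\mbf{W}}+J(\mbf{X}-\hat{\mbf{X}})+\br\ ,\qquad\br\simeq0\ .
\end{equation}
The matrix $J$ is a function of $\mbf{O}$, and we do not assume that it is bounded. By~\eqref{Eqn:Vertical},
\begin{equation}\label{Eqn:Gaussian}
\frac1k\E\,\KL\big(P_{\mbf{X}|\mbf{O}}\,\|\,\mathcal{N}(\hat{\mbf{X}},I/\Lambda)\big)=F-\frac12\log\Lambda+\frac12(\Lambda D-1)\to0\ .
\end{equation}

For bounded $s,u\geq0$, take a further observation $\mbf{T}=(\sqrt s\,\mbf{X},\sqrt u\,\mbf{W})+\mbf{Z}'$ with fresh standard normal noise. Given $\mbf{O}$, compare the law of $(\mbf{X},\mbf{T})$ with the model in which $\mbf{X}\sim\mathcal{N}(\hat{\mbf{X}},I/\Lambda)$ and $\br=0$. The expected relative entropy is $k$ times~\eqref{Eqn:Gaussian} plus $\frac u2\E|\br|^2$, so it is $o(k)$. In the model, the law of $\mbf{X}$ given $(\mbf{O},\mbf{T})$ is $\mathcal{N}(\mbf{m},L^{-1})$, where $\mbf{m}$ is a function of $(\mbf{O},\mbf{T})$ and
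\begin{equation}
L=(\Lambda+s)I+uJ^TJ\ .
\end{equation}
By the chain rule, the true conditional law is within expected relative entropy $o(k)$ of this one. Apply Lemma~\ref{Lem:Talagrand} conditionally on $(\mbf{O},\mbf{T})$. It gives a standard normal $\bz$, independent of $(\mbf{O},\mbf{T})$, such that
\begin{equation}\label{Eqn:Coupling}
L^{1/2}(\mbf{X}-\mbf{m})\simeq\bz\ .
\end{equation}

Since $L\succeq I$, we have $\mbf{X}\simeq\mbf{m}+L^{-1/2}\bz$. The pair $(\mbf{O},\mbf{T})$ is equivalent to the observation of the receiver $(\gamma+u,\sigma_k+s)$, so
\begin{equation}
D(\gamma+u,\sigma_k+s)=\frac1k\E\tr L^{-1}+o(1)\ .
\end{equation}
Let $\mu_k$ be the expected empirical distribution of the eigenvalues of $J^TJ$. Pass to a subsequence along which $\mu_k\to\mu$ weakly on the compact space $[0,\infty]$. Taking $u=\gamma'-\gamma$ and $s=\sigma'-\sigma_k$ gives $D(\gamma',\sigma')\to D_\mu(\gamma',\sigma')$. Since $J$ has rank at most $n$, we have $\mu\{0\}\geq1-\kappa$. It remains to locate the support of $\mu$ and to prove the two integral conditions.

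\subsubsection{The linear part is fixed by the source}

Now take $s=u=1$. We replace $J$ by the projector onto its graph, which is always bounded. Define
\begin{equation}
G=\begin{pmatrix}I_k\\ J\end{pmatrix},\qquad
\Omega=\diag\big((\Lambda+1)I_k,I_n\big)\ ,\qquad
V=\Omega^{1/2}GL^{-1/2}\ ,\qquad\Pi=VV^T\ .
\end{equation}
Since $L=G^T\Omega G$, the columns of $V$ are orthonormal and $\Pi$ is an orthogonal projector of rank $k$. Put $\tilde{\mbf{S}}=\Omega^{1/2}\mbf{S}$. By~\eqref{Eqn:Affine},
\begin{equation}\label{Eqn:Graph}
\tilde{\mbf{S}}\simeq\Omega^{1/2}\hat{\mbf{S}}+\Omega^{1/2}G(\mbf{X}-\hat{\mbf{X}})\ .
\end{equation}

\begin{lemma}\label{Lem:Common}
$\E\big\|\Pi-\E[\Pi|\mbf{X}]\big\|^2=o(k)$.
\end{lemma}

\begin{IEEEproof}
Let $\mbf{O}'$ be a conditionally independent copy of $\mbf{O}$ given $\mbf{X}$, with projector $\Pi'$. It suffices to show that $\E\|\Pi-\Pi'\|^2=o(k)$. Put $\tilde K=\Cov(\tilde{\mbf{S}}|\mbf{O},\mbf{O}')$. By~\eqref{Eqn:Graph}, $\E\tr\big((I-\Pi)\tilde K\big)=o(k)$, and likewise for $\Pi'$.

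The matrix $K'=\Cov(\mbf{X}|\mbf{O},\mbf{O}')$ satisfies $\E\tr K'\leq k$ and
\begin{equation*}
\E\log\det K'\geq-2I(\mbf{X};\mbf{O},\mbf{O}')\geq-4kF\geq-C_1k
\end{equation*}
for a constant $C_1$. For $0<\tau<1$, the expected number of its eigenvalues below $\tau$ is therefore at most $(C_1+1)k/\log(1/\tau)$.

Let $\Xi$ project onto the eigenspaces of $\tilde K$ with eigenvalues at least $\tau$. Since $(\Lambda+1)K'$ is a principal submatrix of $\tilde K$, interlacing gives $\E[k-\operatorname{rank}\Xi]\leq(C_1+1)k/\log(1/\tau)$. Using $\tau\Xi\preceq\tilde K$, we obtain
\begin{equation*}
\E\|\Pi-\Xi\|^2=\E\big[k-\operatorname{rank}\Xi+2\tr\big((I-\Pi)\Xi\big)\big]\leq\frac{(C_1+1)k}{\log(1/\tau)}+\frac{o(k)}\tau\ .
\end{equation*}
The same bound holds for $\Pi'$. Apply the triangle inequality, let $k\to\infty$, and then let $\tau\to0$.
\end{IEEEproof}

\subsubsection{The source and power budgets}

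We treat the two integral conditions together. For the first, let $C=(I_k\ \ 0)$, $w(t)=1$ and $b=1$. For the second, let $C=(0\ \ I_n)$, $w(t)=t$ and $b=\kappa$. In both cases
\begin{equation}\label{Eqn:Cases}
G^TC^TCG=w(J^TJ)\ ,\qquad\E|C\mbf{S}|^2\leq bk+o(k)\ .
\end{equation}

With $s=u=1$, the model mean is $\mbf{m}=\hat{\mbf{X}}+L^{-1}G^T(\mbf{T}-\hat{\mbf{S}})$. Put $\mbf{E}=\Omega^{1/2}G(\mbf{X}-\mbf{m})$. By~\eqref{Eqn:Coupling}, $\mbf{E}\simeq V\bz$. By~\eqref{Eqn:Graph}, $\tilde{\mbf{S}}-\mbf{E}$ is $\simeq$ to a function of $(\mbf{O},\mbf{T})$. Hence
\begin{equation}\label{Eqn:Error}
\mbf{E}\simeq V\bz\simeq\tilde{\mbf{S}}-\E[\tilde{\mbf{S}}|\mbf{O},\mbf{T}]\ .
\end{equation}
Since $\mbf{T}=\mbf{S}+\mbf{Z}'$, we also have the exact decomposition
\begin{equation}\label{Eqn:Noise}
\mbf{E}=\big(\text{a function of }\mbf{X}\text{ and }\mbf{O}\big)-\Pi\,\Omega^{-1/2}\mbf{Z}'\ .
\end{equation}

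Let $\psi$ be a real polynomial, and let $P=\diag(I_k,0)$. Define
\begin{equation}\label{Eqn:Theta}
\Theta\triangleq C\Omega^{-1/2}\,\Pi\,\psi(P\Pi)=CG\,\varphi(J^TJ)\,G^T\Omega^{1/2}\ ,\qquad
\varphi(t)\triangleq\frac1{\Lambda+1+t}\,\psi\Big(\frac{\Lambda+1}{\Lambda+1+t}\Big)\ .
\end{equation}
The two expressions agree because $G^T\Omega^{1/2}P\Omega^{1/2}G=(\Lambda+1)I$. The first expression shows that $\Theta\Pi=\Theta$, that $\Theta$ is bounded, and that $\Theta$ is a Lipschitz function of $\Pi$ in the Frobenius norm. Lemma~\ref{Lem:Common} therefore gives
\begin{equation}\label{Eqn:Theta-Common}
\E\big\|\Theta-\E[\Theta|\mbf{X}]\big\|^2=o(k)\ .
\end{equation}
Put $\mbf{g}=\Theta\mbf{E}$. From~\eqref{Eqn:Error} and the independence of $\bz$ and $(\mbf{O},\mbf{T})$,
\begin{equation}\label{Eqn:Moments}
\E|\mbf{g}|^2=\E\|\Theta\|^2+o(k)\ ,\qquad
\E\langle\mbf{g},C\mbf{S}\rangle=\E\tr\big(\Theta\Omega^{-1/2}C^T\big)+o(k)\ .
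\end{equation}

We next compute the correlation of $\mbf{g}$ with the noise. Write $\mbf{O}=\Gamma^{1/2}\mbf{S}+\mbf{Z}$ with $\Gamma=\diag(\sigma_kI_k,\gamma I_n)$, and put $\Gamma_1=\Gamma+I$. The vectors
\begin{equation}
\mbf{Z}_1=\Gamma_1^{-1/2}(\Gamma^{1/2}\mbf{Z}+\mbf{Z}')\ ,\qquad
\mbf{Z}_2=\Gamma_1^{-1/2}(\mbf{Z}-\Gamma^{1/2}\mbf{Z}')
\end{equation}
are independent standard normals, and $\mbf{Z}_1=\Gamma_1^{1/2}\mbf{Z}'+\Gamma^{1/2}\mbf{Z}_2$. The pair $(\mbf{O},\mbf{T})$ is an invertible linear function of $(\mbf{O}_1,\mbf{Z}_2)$, where $\mbf{O}_1=\Gamma_1^{1/2}\mbf{S}+\mbf{Z}_1$. Moreover, $\mbf{Z}_2$ is independent of $(\mbf{X},\mbf{O}_1)$.

It follows that $\E[\tilde{\mbf{S}}|\mbf{O},\mbf{T}]=\E[\tilde{\mbf{S}}|\mbf{O}_1]$, and that $\bar\Theta\triangleq\E[\Theta|\mbf{O}_1]$ equals $\E[\Theta|\mbf{X},\mbf{O}_1]$. By~\eqref{Eqn:Theta-Common}, $\E\|\Theta-\bar\Theta\|^2=o(k)$. Since $\Theta-\bar\Theta$ is a function of $(\mbf{O},\mbf{T})$, this gives $(\Theta-\bar\Theta)V\bz\simeq0$. By~\eqref{Eqn:Error},
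\begin{equation}\label{Eqn:No-Z2}
\mbf{g}\simeq\bar\Theta\big(\tilde{\mbf{S}}-\E[\tilde{\mbf{S}}|\mbf{O}_1]\big)\ ,
\end{equation}
and the right side is a function of $(\mbf{X},\mbf{O}_1)$.

Let $H=-\E[\Theta|\mbf{X}]\,\Omega^{-1/2}\Gamma_1^{1/2}$, a bounded function of $\mbf{X}$. Then
\begin{align}
\E\langle\mbf{g},H\mbf{Z}_1\rangle&=\E\langle\mbf{g},H\Gamma_1^{1/2}\mbf{Z}'\rangle+o(k)\label{Eqn:Stein-1}\\
&=-\E\tr\big(\Theta\Omega^{-1/2}\Gamma_1^{1/2}H^T\big)+o(k)\label{Eqn:Stein-2}\\
&=\E\|H\|^2+o(k)\ ,\label{Eqn:Stein-3}
\end{align}
where~\eqref{Eqn:Stein-1} follows from~\eqref{Eqn:No-Z2}, \eqref{Eqn:Stein-2} follows from~\eqref{Eqn:Noise} because $\mbf{Z}'$ is independent of $(\mbf{X},\mbf{O})$, and~\eqref{Eqn:Stein-3} follows by conditioning on $\mbf{X}$.

The vectors $C\mbf{S}$ and $H\mbf{Z}_1$ are orthogonal in mean square. Expand $\E|\mbf{g}-C\mbf{S}-H\mbf{Z}_1|^2\geq0$ using~\eqref{Eqn:Cases}, \eqref{Eqn:Moments} and~\eqref{Eqn:Stein-3}. By~\eqref{Eqn:Theta-Common}, we may replace $\E[\Theta|\mbf{X}]$ by $\Theta$ in $\E\|H\|^2$. The result is
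\begin{equation}
\E\Big[2\tr\big(\Theta\Omega^{-1/2}C^T\big)-\|\Theta\|^2+\big\|\Theta\Omega^{-1/2}\Gamma_1^{1/2}\big\|^2\Big]\leq bk+o(k)\ .
\end{equation}
Insert the second expression in~\eqref{Eqn:Theta}, and note that $G^T(\Omega-\Gamma_1)G=(\Lambda-\sigma_k)I-\gamma J^TJ$. Dividing by $k$ and passing to the limit gives
\begin{equation}\label{Eqn:Variational}
\int w(t)\big[2\varphi(t)-(a-\gamma t)\varphi(t)^2\big]d\mu(t)\leq b\ .
\end{equation}
The limit is valid because the integrand extends continuously to $t=\infty$.

The coefficients of $\psi$ and $\psi^2$ in the integrand are bounded on $[0,\infty]$. By polynomial approximation in mean square, \eqref{Eqn:Variational} therefore holds for every bounded Borel function $\psi$ on $[0,1]$.

First take $w(t)=t$. Let $\psi$ equal a constant $c>0$ where $t\in[a/\gamma,\infty]$, and let it vanish elsewhere. On that set the integrand is at least $2ct/(\Lambda+1+t)$, read as $2c$ at $t=\infty$. Letting $c\to\infty$ shows that $\mu[a/\gamma,\infty]=0$.

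Now take $\varphi(t)=\min\{c,1/(a-\gamma t)\}$ on $[0,a/\gamma)$. The integrand is at least $w\varphi$. Letting $c\to\infty$ gives $\int w(t)/(a-\gamma t)\,d\mu\leq b$ in both cases. Thus $\mu$ is admissible, and Theorem~\ref{Thm:Profile} is proved.

\subsection{Proof of Theorem~\ref{Thm:Corner}}

Take a code sequence that attains the tuple, and let $\mu$ be given by Theorem~\ref{Thm:Profile}(i) for receiver $1$. Since $D$ is non-increasing in $\sigma$, letting $\sigma'\downarrow\sigma_i$ gives $d_i\geq D_\mu(\gamma_i,\sigma_i)$.

Write $\mu=(1-\beta)\delta_0+\beta\mu'$, where $\delta_t$ is the point mass at $t$, and let $\bar t$ be the mean of $\mu'$. The integrands in~\eqref{Eqn:Admissible} and in $D_\mu$ are convex in $t$. Replacing $\mu'$ by $\delta_{\bar t}$ therefore preserves admissibility and does not increase the profile.

With $\bar p=\bar t/(a-\gamma_1\bar t)$, the two integral conditions become $1+\beta\gamma_1\bar p\leq a$ and $\beta\bar p\leq\kappa$. They hold exactly when $\bar t\leq t^*$. The profile is non-increasing in $\bar t$, which proves necessity. Sufficiency is Theorem~\ref{Thm:Profile}(ii) for $(1-\beta)\delta_0+\beta\delta_{t^*}$.

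For Corollary~\ref{Cor:Corner}, note that $a=(1+\gamma_1)^\kappa$ is at least $1+\kappa\gamma_1$ when $\kappa\geq1$, and is less than it when $\kappa<1$.

\subsection{Converse of Theorem~\ref{Thm:Cut-Set}}

Apply Theorem~\ref{Thm:Profile}(i) to every receiver along a common subsequence, and let $t_i$ be a random variable with the resulting law $\mu_i$. For all large $\gamma'$ and $\sigma'$, the quantity
\begin{equation}
\E\big[\big(\sigma'+a_i+(\gamma'-\gamma_i)t_i\big)^{-1}\big]
\end{equation}
does not depend on $i$. The $t_i$ are bounded, so we may expand in powers of $1/\sigma'$. It follows that the mean and variance of $a_i+(\gamma'-\gamma_i)t_i$ do not depend on $i$, for all large $\gamma'$.

The means show that $B=\E t_i$ and $A=a_i-B\gamma_i$ do not depend on $i$. If all $\gamma_i$ are equal, then so are all $a_i$, and~\eqref{Eqn:Line} holds with the pair $(a_1,0)$. Otherwise, the variances $(\gamma'-\gamma_i)^2\operatorname{Var}t_i$ can agree for all large $\gamma'$ only if they vanish. Then $\mu_i=\delta_B$. Its admissibility gives $A>0$ and $B\leq\kappa A$, and it gives $B=0$ if $\kappa<1$.

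\subsection{Converse of Theorem~\ref{Thm:Region}}

Costa~\cite{Costa} proved that entropy power is concave in one SNR parameter. Payar\'o and Palomar~\cite{PP} allowed a separate SNR for each coordinate, with the total dimension in the exponent. Here that dimension would be $k+n$. The next lemma lowers it along lines on which the two SNRs move in opposite directions.

\begin{lemma}\label{Lem:Costa}
Let $N=\max\{k,n\}$. For every code of finite power, $\exp(2kF/N)$ is concave along every line segment in the $(\gamma,\sigma)$ quadrant on which $\gamma$ increases and $\sigma$ decreases.
\end{lemma}

\begin{IEEEproof}
Along such a segment, the matrix $\Delta$ of Lemma~\ref{Lem:Derivatives} has $n$ positive and $k$ negative entries. Hence $\Phi=K^{1/2}\Delta K^{1/2}$ has at most $n$ positive and at most $k$ negative eigenvalues. Its trace lies between the sum of the negative eigenvalues and the sum of the positive ones. Thus $(\tr\Phi)^2\leq N\|\Phi\|^2$. By Lemma~\ref{Lem:Derivatives}, the second derivative of $\exp(2kF/N)$ is a positive multiple of
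\begin{equation}
(\E\tr\Phi)^2-N\,\E\|\Phi\|^2\leq0\ .
\end{equation}
Continuity of $F$ covers the endpoints.
\end{IEEEproof}

\subsubsection{Proof of part (i)}

Put $\theta=\gamma_1/\gamma_2$. For $s>0$, apply the lemma to the segment from $(0,s)$ to $(\gamma_2,0)$. It passes through $(\gamma_1,(1-\theta)s)$. We have $e^{2F(0,s)}=1+s$, and~\eqref{Eqn:Basic} bounds $F$ at the other two points. Since $N/k\to\kappa$, every achievable pair satisfies
\begin{equation}\label{Eqn:Outer}
(1+\gamma_1)\big(1+(1-\theta)sd_1\big)^{1/\kappa}\geq(1-\theta)(1+s)^{1/\kappa}+\theta\,d_2^{-1/\kappa}\ .
\end{equation}
The bound of~\cite{RFZ} is the corresponding statement for segments of constant $\sigma$.

Put $z=(1-r)\gamma_1/(1+r\gamma_1)$, so that $1/d_1=(1+r\gamma_1)(1+z)^\kappa$. Bernoulli's inequality and $1+x\leq e^x$ give
\begin{equation}\label{Eqn:Sandwich}
1+p_U\gamma_1\leq1/d_1=1+p_L\gamma_1\leq e^{p_U\gamma_1}\ .
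\end{equation}
In particular, $p_L\geq p_U\geq1$.

For $r=1$, the claimed lower bound is the cut-set bound. For $r<1$, choose
\begin{equation}
1+s=\frac{1+p_L\gamma_2}{1+r\gamma_2}\ .
\end{equation}
Then $1/d_1+(1-\theta)s=(1+s)(1+r\gamma_1)$. By~\eqref{Eqn:d1}, the left side of~\eqref{Eqn:Outer} equals $(1+s)^{1/\kappa}(1+r\gamma_1)$. Rearranging gives
\begin{equation}
1/d_2\leq(1+s)(1+r\gamma_2)^\kappa=(1+p_L\gamma_2)(1+r\gamma_2)^{\kappa-1}=1/g(p_L)\ .
\end{equation}

\subsubsection{Proof of part (ii)}

Let $y=p_U\gamma_1\geq\gamma_1$. By~\eqref{Eqn:Sandwich},
\begin{equation}
\frac{g(p_U)}{g(p_L)}\leq\frac{p_L(1+p_U\gamma_1)}{p_U(1+p_L\gamma_1)}=\Big(1+\frac1y\Big)(1-d_1)\leq\Big(1+\frac1y\Big)(1-e^{-y})\ .
\end{equation}
The right side is at most $1+1/\gamma_1$. It is maximised where $e^y=1+y+y^2$, which is at a point $y\in(1.79,1.80)$. Its value there is $1+y/(1+y+y^2)<1.3$.

\subsubsection{Proof of part (iii)}

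Suppose that $d_1<1/(1+\gamma_1)$ obeys the cut-set bound. Then $r<1<p_L$, so the function
\begin{equation}
\gamma\mapsto\big[(1+p_L\gamma)(1+r\gamma)^{\kappa-1}\big]^{1/\kappa}
\end{equation}
is strictly concave. It equals $1+\gamma$ at $0$ and at $\gamma_1$, and is therefore less than $1+\gamma_2$ at $\gamma_2$. Part~(i) now gives $d_2^{\min}(d_1)>(1+\gamma_2)^{-\kappa}$.

\section{Conclusion}\label{Sec:6}

Gaussian codes that meet the cut-set bound at one receiver were characterised by their gain distributions (Theorem~\ref{Thm:Profile}). This gave the best distortions that such codes can offer to better receivers (Theorem~\ref{Thm:Corner}) and an exact criterion for meeting the cut-set bound at all receivers (Theorem~\ref{Thm:Cut-Set}). For bandwidth expansion without side information, both corners of the two-receiver region were found, and the boundary between them was located to within $1.14$~dB (Theorem~\ref{Thm:Region}).

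The exact boundary between the corners remains open. So does the corner for $\kappa<1$ at which the stronger receiver is served optimally. A quantitative version of Theorem~\ref{Thm:Profile} for nearly optimal codes would be a natural next step.

\appendices

\section{Two Estimates for Random Rotations}

We use the notation of the proof of Lemma~\ref{Lem:Cells}. Let $R$ and $R'$ be independent uniform orthogonal matrices of sizes $k$ and $n$.

\begin{lemma}\label{Lem:Rotations}
The following hold for small $\epsilon$ and large $k$.
\begin{enumerate}
\item[(a)] There is a constant $C>0$ such that, if $\big||x|-\sqrt k\big|\leq\epsilon\sqrt k/3$, then
\begin{equation*}
\Pr[Rx\in\set{B}_\epsilon]\geq\exp\Big\{k\Big(\frac12\int\log v\,d\mu-C\epsilon\Big)\Big\}\ .
\end{equation*}
\item[(b)] If $|y|^2/k=1+\sigma+O(\epsilon)$ and $|u|^2/n=1+\gamma+O(\epsilon)$, then
\begin{equation*}
\Pr[(Ry,R'u)\in\set{T}]\leq\sqrt{\det Q}\ \Lambda(\gamma,\sigma)^{-k/2}e^{O(\epsilon k)}\ .
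\end{equation*}
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) Let $\set{A}$ be the set of $z\in\set{B}_{\epsilon/3}$ with $\big||z|-\sqrt k\big|\leq\epsilon\sqrt k/3$. Its probability under $\mathcal{N}(c,\Sigma)$ tends to one. On $\set{A}$, the ratio of the standard normal density to the $\mathcal{N}(c,\Sigma)$ density is at least $\sqrt{\det\Sigma}\,e^{-O(\epsilon k)}$. A standard normal $\mbf{G}$ therefore lies in $\set{A}$ with probability at least half of this quantity. When it does, $|x|\mbf{G}/|\mbf{G}|$ lies in $\set{B}_\epsilon$. That vector has the law of $Rx$.

(b) Give the directions of $Ry$ and $R'u$ independent random lengths, so as to form a vector $\mbf{G}\sim\mathcal{N}\big(0,\diag((1+\sigma)I_k,(1+\gamma)I_n)\big)$. With probability at least $1/2$, independently of $(R,R')$, the two lengths are within $\epsilon\sqrt k$ of $\sqrt{k(1+\sigma)}$ and $\sqrt{n(1+\gamma)}$. On this event, $\mbf{G}$ is within $O(\epsilon\sqrt k)$ of $(Ry,R'u)$, and its density is at most $(2\pi e)^{-(k+n)/2}\Lambda^{-k/2}e^{O(\epsilon k)}$.

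Suppose that $(Ry,R'u)\in\set{T}$ as well. Since $Q\succeq I$, the vector $\mbf{G}$ then lies in an ellipsoid of the form~\eqref{Eqn:Ellipsoid} with a larger constant. That ellipsoid has volume at most $(2\pi e)^{(k+n)/2}\sqrt{\det Q}\,e^{O(\epsilon k)}$. Multiplying the density bound by the volume bound proves the claim.
\end{IEEEproof}

\end{document}
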